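\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\newcommand{\eps}{\varepsilon}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\plfol}{(M,\mathscr{L},E)}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}

\title[Hyperbolic entropy and the three lines theorem]{Hyperbolic entropy of singular holomorphic foliations and the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

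\begin{document}

\begin{abstract}
Let $\mu$ be a harmonic measure for a Brody-hyperbolic holomorphic foliation with isolated singularities on a compact complex manifold. When $\mu$ is ergodic and the Poincar\'e metric is complete, Bacher proved that the local hyperbolic entropies of $\mu$ are almost everywhere constant and that $h(\mu)\geq2$. We give a short proof based on Hadamard's three lines theorem. It uses no ergodic theorem, does not need completeness, and shows that the local entropies are constant on every leaf.
\end{abstract}

\maketitle

\section{Introduction}

When the leaves of a foliation are hyperbolic Riemann surfaces, the Poincar\'e distance in their universal covers can serve as a time. Dinh, Nguy\^en and Sibony~\cite{DNSI,DNSII} built a theory of entropy on this idea. To a harmonic measure $\mu$, they attach an entropy $h(\mu)$, which counts the Bowen balls needed to cover most of the mass, and local entropies $h^\pm(\mu,x)$, which are the upper and lower decay rates of the mass of the Bowen balls around~$x$. The definitions are recalled in Section~\ref{secdef}. For smooth compact laminations without singularities, they proved that $h^\pm(\mu,\cdot)$ are constant on leaves~\cite[Theorem~4.2]{DNSI}. Whether these functions are almost everywhere constant for an ergodic measure on a singular foliation was left open in~\cite[Section~1]{DNSII}. Bacher gave the following answer.

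\begin{thm}[Bacher~{\cite[Theorem~1.2]{Bac}}]\label{thmBacher}
Let $M$ be a compact complex manifold and $\fol=\plfol$ a Brody-hyperbolic singular holomorphic foliation, with isolated singularities and complete Poincar\'e metric. For every ergodic harmonic measure $\mu$, the functions $h^\pm(\mu,\cdot)$ are constant $\mu$-almost everywhere, and $h(\mu)\geq2$.
\end{thm}

The purpose of this note is to give a simpler proof. It yields slightly more.

\begin{thm}\label{mainthm}
Let $M$ be a compact complex manifold, $\fol=\plfol$ a Brody-hyperbolic singular holomorphic foliation with isolated singularities, and $\mu$ a harmonic measure. Then the functions $h^\pm(\mu,\cdot)\colon M\setminus E\to[0,+\infty]$ are constant on every leaf and at least equal to~$2$, and $h(\mu)\geq2$. If $\mu$ is ergodic, they are constant $\mu$-almost everywhere.
\end{thm}

Let us compare the two proofs. Both follow the plan of~\cite[Section~4]{DNSI}, where the main point is to bound the trace of a Bowen ball of time $R$ on a plaque. Two points of this trace give a uniformization $\phi$ of a leaf and an automorphism $\tau$ of the disk, such that $\phi$ and $\phi\circ\tau$ are close up to time~$R$. If $|\tau(0)|$ is much larger than $e^{-R}$, then $\tau$ moves the points of a long arc, on some circle of hyperbolic radius at most $R$, by a small but definite amount (compare~\cite[Lemma~3.14]{Bac}). This forces $\phi$ to send the whole arc near the singular set. In~\cite{Bac}, the Birkhoff type theorem of~\cite{DNS12} shows that, on a typical leaf, this happens for a small proportion of the radii. These radii are grouped into intervals by means of completeness. A Cantor-like covering argument, run once for rotations and once for all automorphisms, then bounds the area of the trace by $e^{-(2-\delta)R}$, with $\delta>0$ arbitrarily small.

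Our observation is that \emph{there are no such radii at all} (Lemma~\ref{lemarc}). The trace therefore has diameter $O(e^{-R})$ on every leaf, and the three steps just described are no longer needed. The reason is that Brody-hyperbolicity makes the uniformizations normal maps in the sense of Lehto and Virtanen~\cite{LV}. By a theorem of Bagemihl and Seidel~\cite{BS}, a non-constant normal meromorphic function cannot tend to a constant along a sequence of long arcs, known as Koebe arcs. Lemma~\ref{lemarc} is a uniform version of this fact for maps into~$M$; see~\cite{Fun} for normal maps in higher dimension. We prove it in full, but the argument is that of Lehto and Virtanen's maximum principle, written in a strip. Our contribution is its use for entropy.

The article has two more sections. In Section~\ref{secdef}, we recall the definitions and deduce Theorem~\ref{mainthm} from a comparison of the Bowen and Poincar\'e distances, Proposition~\ref{propmain}. This deduction is direct, and quotes no result on entropy from~\cite{Bac,DNSI,DNSII}. Section~\ref{secproof} contains the proof of the proposition.

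\subsection*{Notation}
The unit disk $\D$ carries the Poincar\'e metric $2|d\xi|/(1-|\xi|^2)$, and $d_P$ is the Poincar\'e distance on $\D$ or on a leaf. The closed disk $\Dbar_R$ of center $0$ and hyperbolic radius $R$ has Euclidean radius $r=\tanh(R/2)$, so that
\begin{equation}\label{eqrR}
e^{-R}\leq1-r^2\leq4e^{-R}.
\end{equation}
By an \emph{arc}, we always mean a set $\{re^{i\theta};\ |\theta-\theta_0|\leq1/6\}$, where $r\in(0,1)$ and $\theta_0\in\RR$ are arbitrary. We fix a Hermitian metric $g_M$ on $M$, with distance $d$ and open balls $\BB(x,a)$. The Lebesgue measure of the plane is written $\Leb$.

\section{Hyperbolic entropy of harmonic measures}\label{secdef}

\subsection{Poincar\'e metric and flow boxes}

From now on, $\fol$ is as in Theorem~\ref{mainthm}. In particular, its singular set $E$ is finite. For $x\in M\setminus E$, let $\phi_x\colon\D\to L_x$ be a uniformization of the leaf through $x$ with $\phi_x(0)=x$. It is determined up to a rotation of~$\D$. If $\eta(x)=\|\phi_x'(0)\|_{g_M}$, the Poincar\'e metric of the leaves is $g_P=4g_M/\eta^2$. That $\fol$ is \emph{Brody-hyperbolic} means that its leaves are hyperbolic and $\eta$ is bounded. Multiplying $g_M$ by a constant does not affect the entropies, so we assume $\eta\leq2$. Then every uniformization is $1$-Lipschitz from $(\D,d_P)$ to $(M,d)$.

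We only use flow boxes $U\simeq\D\times\TT$, with $\TT$ a polydisk, whose coordinates $(z,t)$ extend to a foliated chart $2\D\times2\TT$ of $M\setminus E$. For each of them, there is $c\geq1$ such that
\begin{equation}\label{eqplaque}
c^{-1}|z-z'|\leq d(y,y')\leq d_P(y,y')\leq c|z-z'|,\qquad y=(z,t),\ y'=(z',t)\in U.
\end{equation}
The last inequality comes from the Schwarz--Pick lemma, applied to a lift $2\D\to\D$ of the plaque $2\D\times\{t\}$ through a uniformization. It thus holds for the lifted points as well. This gives the following standard fact (compare~\cite[Lemma~3.8]{Bac}).

\begin{lem}\label{lemlocal}
For every compact set $K\subset M\setminus E$, there is $\kappa\in(0,1)$ such that for every uniformization $\phi$ of a leaf and all $\xi,\xi'\in\D$ with $\phi(\xi)\in K$ and $d_P(\xi,\xi')\leq\kappa$,
\[d(\phi(\xi),\phi(\xi'))\geq\kappa\,d_P(\xi,\xi').\]
\end{lem}

\begin{proof}
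Cover $K$ by finitely many flow boxes, with a common constant $c$. Take $\kappa<c^{-2}$ so small that each ball $\BB(y,2\kappa)$, $y\in K$, lies in one of them. Then $\phi$ maps the geodesic from $\xi$ to $\xi'$ into one box, hence into one plaque. So $\xi$ and $\xi'$ belong to the same lift of this plaque, and $d_P(\xi,\xi')\leq c^2d(\phi(\xi),\phi(\xi'))$.
\end{proof}

\subsection{Bowen distances and entropies}

Following~\cite{DNSI}, define for $R\geq0$ the \emph{Bowen distance}
\[d_R(x,y)=\inf_{\theta\in\RR}\,\sup_{\xi\in\Dbar_R}d\big(\phi_x(\xi),\phi_y(e^{i\theta}\xi)\big),\qquad x,y\in M\setminus E.\]
It increases with $R$, and $d_0=d$. Its open balls are the \emph{Bowen balls} $B_R(x,\eps)$.

A \emph{harmonic measure} is a probability measure $\mu$ on $M\setminus E$ which, in foliated charts, has the form $\int(f_t\,g_P)\,d\nu(t)$. Here, $g_P$ stands for the Poincar\'e area on the plaque $t$, the function $f_t$ is positive and harmonic with $f_t(0)=1$, and $\nu$ is a positive Radon measure on the transversal; see~\cite[Propositions~2.3 and~5.1]{DNS12}. It is \emph{ergodic} if every Borel union of leaves has measure $0$ or~$1$. For a Borel subset $B$ of a flow box $U$, put $B^t=\{z\in\D;\ (z,t)\in B\}$. By~\eqref{eqplaque} and Harnack's inequality in $2\D$, there is $C\geq1$ independent of $B$ such that
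\begin{equation}\label{eqmu}
C^{-1}\mu(B)\leq\int_\TT\Leb(B^t)\,d\nu(t)\leq C\mu(B).
\end{equation}
In particular, $\nu(\TT)$ is finite. The \emph{local entropies} of $\mu$ are
\begin{align*}
h^+(\mu,x)&=\sup_{\eps>0}\,\limsup_{R\to+\infty}-\frac1R\log\mu(B_R(x,\eps)),\\
h^-(\mu,x)&=\sup_{\eps>0}\,\liminf_{R\to+\infty}-\frac1R\log\mu(B_R(x,\eps)).
\end{align*}
By monotonicity, these suprema are limits as $\eps\to0$. If $N(R,\eps,\delta)$ is the least number of balls $B_R(x_i,\eps)$ whose union has measure at least $1-\delta$, the \emph{entropy} of $\mu$ is
\[h(\mu)=\sup_{\delta\in(0,1)}\,\sup_{\eps>0}\,\limsup_{R\to+\infty}\frac1R\log N(R,\eps,\delta).\]

\begin{rem}\label{remBorel}
The Bowen balls and the functions $h^\pm(\mu,\cdot)$ are Borel, whether or not $g_P$ is complete. Indeed, $\eta$ is Borel~\cite[Proposition~3.1]{DNS12}. Fix a Borel unit vector field $v$ tangent to~$\fol$. In the Polish space of holomorphic maps $f\colon\D\to M\setminus E$ tangent to $\fol$, the equation $f'(0)=(\eta v)(f(0))$ defines a Borel set. By Schwarz's lemma, this set consists of exactly one uniformization $\phi_x$ for each $x$. A Borel bijection between standard Borel spaces has a Borel inverse~\cite[Corollary~15.2]{Kec}, so $x\mapsto\phi_x$ is Borel, and so is $d_R$. One concludes by Fubini's theorem, since integer $R$ and rational $\eps$ suffice to compute $h^\pm$.
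\end{rem}

\subsection{Bowen balls in a plaque}

The next statement involves no measure. Its second part is the only place where the singularities matter.

\begin{prop}\label{propmain}
For every compact set $K\subset M\setminus E$, there is $\eps_0>0$ such that the following holds for all $R\geq0$, $y\in K$ and $y'\in L_y$ with $d_P(y,y')<\eps_0$.
\begin{enumerate}
\item\label{itemeasy} We have $d_R(y,y')\leq4e^Rd_P(y,y')$.
\item\label{itemhard} If $d_R(y,y')<\eps_0$, then $d_P(y,y')\leq4e^{-R}$.
\end{enumerate}
\end{prop}

We postpone its proof to Section~\ref{secproof}, and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix $x_0\in M\setminus E$, a flow box $U$ and $a\in(0,1)$ with $\BB(x_0,3a)\subset U$. Put $V=\BB(x_0,a)$. Let $c$ be as in~\eqref{eqplaque}, let $\eps_0$ be given by Proposition~\ref{propmain} for $K=\overline U$, and take $\eps>0$ with $2\eps<\min(a,c^{-2}\eps_0)$. Since $d\leq d_R$, we have $B_R(x,2\eps)\subset\BB(x_0,2a)$ for $x\in V$. Below, $C$ denotes positive constants depending only on $U$ and $\mu$.

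\smallskip
\emph{The entropies are at least $2$.} Let $x\in V$. If $y=(z,t)$ and $y'=(z',t)$ both belong to $B_R(x,\eps)$, then $d_R(y,y')<2\eps<\eps_0$ and $d_P(y,y')\leq c^2d(y,y')<\eps_0$. Proposition~\ref{propmain}\eqref{itemhard} and~\eqref{eqplaque} give $|z-z'|\leq4ce^{-R}$. Hence,
\begin{equation}\label{equpper}
\Leb\big(B_R(x,\eps)^t\big)\leq Ce^{-2R},\qquad x\in V,\ t\in\TT,\ R\geq0.
\end{equation}
By~\eqref{eqmu}, $\mu(B_R(x,\eps))\leq Ce^{-2R}$ for all $x\in V$, so $h^+(\mu,x_0)\geq h^-(\mu,x_0)\geq2$.

To bound $h(\mu)$, apply this with $x_0$ in the support of $\mu$, and put $\delta=\mu(V)/2>0$. If $N$ balls $B_R(x_i,\eps/2)$ cover a mass at least $1-\delta$, those which meet $V$ cover a mass at least~$\delta$. Each of the latter lies in some $B_R(x,\eps)$ with $x\in V$. Thus $\delta\leq NCe^{-2R}$, and $h(\mu)\geq2$.

\smallskip
\emph{The local entropies are constant on leaves.} The point $x_0$ is again arbitrary. Let $x,x'\in V$ lie on the same leaf, with $d_P(x,x')<a$. Choose $\tau\in\Aut(\D)$ such that $\phi_x(\tau(0))=x'$ and $d_P(0,\tau(0))<a$. Then $\tau(\Dbar_R)\subset\Dbar_{R+1}$.

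Suppose that $B_{R+1}(x,\eps)$ meets the plaque $\D\times\{t\}$ at some point~$y$. For a suitable choice of $\phi_y$, we have $d(\phi_x,\phi_y)<\eps$ on $\Dbar_{R+1}$, hence $d(\phi_x\circ\tau,\phi_y\circ\tau)<\eps$ on $\Dbar_R$. So the point $y'=\phi_y(\tau(0))$ belongs to $B_R(x',\eps)$. The path $\phi_y([0,\tau(0)])$ starts in $\BB(x_0,2a)$ and has length less than $a$. It therefore stays in $U$, and $y'=(z',t)$ is in the same plaque as~$y$. By Proposition~\ref{propmain}\eqref{itemeasy} and~\eqref{eqplaque}, the slice $B_R(x',2\eps)^t$ contains every $z\in\D$ with $|z-z'|<\eps e^{-R}/(4c)$, so its area is at least $C^{-1}\eps^2e^{-2R}$. Comparing with~\eqref{equpper},
\[\Leb\big(B_{R+1}(x,\eps)^t\big)\leq C\eps^{-2}\Leb\big(B_R(x',2\eps)^t\big).\]
This is trivially true as well for the plaques that $B_{R+1}(x,\eps)$ does not meet. Integrating in $t$ and using~\eqref{eqmu}, we obtain
\[\mu(B_{R+1}(x,\eps))\leq C\eps^{-2}\mu(B_R(x',2\eps)).\]
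Letting $R\to+\infty$ and then $\eps\to0$ gives $h^\pm(\mu,x')\leq h^\pm(\mu,x)$, and equality holds by symmetry. In particular, $h^\pm(\mu,\cdot)$ are constant on $\{x\in L_{x_0};\ d_P(x_0,x)<a\}$. As $x_0$ is arbitrary and leaves are connected, they are constant on every leaf.

Finally, by Remark~\ref{remBorel}, the sets $\{h^\pm(\mu,\cdot)\leq s\}$ are Borel unions of leaves. If $\mu$ is ergodic, they all have measure $0$ or $1$, so $h^\pm(\mu,\cdot)$ are constant $\mu$-almost everywhere.
\end{proof}

\section{Proof of Proposition~\ref{propmain}}\label{secproof}

\subsection{Reduction to two lemmas}

We measure the displacement of $\tau\in\Aut(\D)$ at a point $\xi$ by $\Delta_\tau(\xi)=2\sinh\big(\frac12d_P(\xi,\tau(\xi))\big)$. Note that
\begin{equation}\label{eqsinh}
d_P(\xi,\tau(\xi))\leq\Delta_\tau(\xi),\qquad\text{and}\qquad\Delta_\tau(\xi)\leq2d_P(\xi,\tau(\xi))\quad\text{if }d_P(\xi,\tau(\xi))\leq1.
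\end{equation}
Recall that all our arcs are centered at $0$ and have angle $1/3$.

\begin{lem}\label{lemdispl}
Let $\tau(\xi)=\frac{\alpha\xi+\beta}{\overline\beta\xi+\overline\alpha}$, with $|\alpha|^2-|\beta|^2=1$, be an automorphism of $\D$. Then
\begin{equation}\label{eqdispl}
\Delta_\tau(\xi)=\frac{2|Q(\xi)|}{1-|\xi|^2},\qquad\text{where}\quad Q(\xi)=\beta+(\alpha-\overline\alpha)\xi-\overline\beta\xi^2.
\end{equation}
Each circle $\{|\xi|=r\}$, $0<r<1$, contains an arc on which $\Delta_\tau\geq\frac12\max_{|\xi|=r}\Delta_\tau$.
\end{lem}

\begin{lem}\label{lemarc}
For every compact set $K\subset M\setminus E$, there is a compact set $K'\subset M\setminus E$ such that $\phi_y(I)$ meets $K'$ for every $y\in K$ and every arc $I$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{propmain}]
Assume both lemmas for now. Let $K'$ be given by Lemma~\ref{lemarc}, let $\kappa$ be given by Lemma~\ref{lemlocal} for $K'$, and put $\eps_0=\kappa^2/4$ and $r=\tanh(R/2)$. Write $y'=\phi_y(\zeta)$ with $d_P(0,\zeta)=d_P(y,y')$. The uniformizations sending $0$ to $y'$ are exactly the maps $\phi_y\circ\tau$ with $\tau\in\Aut(\D)$ and $\tau(0)=\zeta$. For any such $\tau$, by~\eqref{eqsinh},
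\[d_P(y,y')\leq\Delta_\tau(0)\leq2d_P(y,y')<\kappa.\]

\eqref{itemeasy} Choose such a $\tau$ with $\alpha$ real. Then $|Q|\leq2|Q(0)|$ on $\D$. Since $\phi_y$ is $1$-Lipschitz, \eqref{eqsinh}, \eqref{eqdispl} and~\eqref{eqrR} give
\[d_R(y,y')\leq\max_{\Dbar_R}\Delta_\tau\leq2e^R\Delta_\tau(0)\leq4e^Rd_P(y,y').\]

\eqref{itemhard} This time, the hypothesis allows us to choose $\tau$ so that
\begin{equation}\label{eqclose}
d\big(\phi_y(\xi),\phi_y(\tau(\xi))\big)<\eps_0,\qquad|\xi|\leq r.
\end{equation}
We claim that $\Delta_\tau<\kappa$ on the circle $\{|\xi|=r\}$. Otherwise, as $\Delta_\tau(0)<\kappa$, there is by continuity some $r'\in(0,r]$ with $\max_{|\xi|=r'}\Delta_\tau=\kappa$. By Lemma~\ref{lemdispl} and~\eqref{eqsinh}, we have $\kappa/4\leq d_P(\xi,\tau(\xi))\leq\kappa$ on an arc of the circle $\{|\xi|=r'\}$. By Lemma~\ref{lemarc}, this arc contains a point $\xi$ with $\phi_y(\xi)\in K'$. At this point, Lemma~\ref{lemlocal} gives $d(\phi_y(\xi),\phi_y(\tau(\xi)))\geq\kappa^2/4=\eps_0$, which contradicts~\eqref{eqclose}. The claim follows. The maximum principle for $Q$ now yields
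\[d_P(y,y')\leq2|Q(0)|\leq2\max_{|\xi|=r}|Q|\leq\kappa(1-r^2)\leq4e^{-R}.\qedhere\]
\end{proof}

\subsection{Displacement of an automorphism}

\begin{proof}[Proof of Lemma~\ref{lemdispl}]
We have $\tau(\xi)-\xi=Q(\xi)/(\overline\beta\xi+\overline\alpha)$ and $1-|\tau(\xi)|^2=(1-|\xi|^2)/|\overline\beta\xi+\overline\alpha|^2$. So~\eqref{eqdispl} follows from the classical formula
\[\sinh\frac{d_P(\xi,\xi')}{2}=\frac{|\xi-\xi'|}{\sqrt{(1-|\xi|^2)(1-|\xi'|^2)}}.\]
Let $q=|Q(re^{i\theta_0})|$ be the maximum of $|Q|$ on the circle $\{|\xi|=r\}$. By Cauchy's inequalities, each of the three terms of $Q$ has modulus at most $q$ on this circle. Hence $\left|\frac{d}{d\theta}Q(re^{i\theta})\right|\leq3q$, and $|Q(re^{i\theta})|\geq q/2$ for $|\theta-\theta_0|\leq1/6$.
\end{proof}

\subsection{Arcs near the singular set}

It remains to prove Lemma~\ref{lemarc}. We follow the idea of Lehto and Virtanen~\cite{LV}: a holomorphic map which is very small in a chart along an arc can only leave this chart at great speed, and Brody-hyperbolicity bounds the speed.

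\begin{proof}[Proof of Lemma~\ref{lemarc}]
For each of the finitely many points $p\in E$, take a holomorphic chart $\chi_p$ centered at $p$, in such a way that the balls $W_p=\{\|\chi_p\|\leq1\}$ are compact, pairwise disjoint and disjoint from~$K$. Define $u\colon M\to[0,1]$ by $u=\|\chi_p\|$ on $W_p$ and $u=1$ elsewhere. This function vanishes exactly on $E$, and is $A$-Lipschitz for some $A>0$. Put $b=\pi-1/6$, and fix $\rho\in(0,1)$ such that
\begin{equation}\label{eqrho}
\log\frac1\rho>\frac{Ab}{\sin b}.
\end{equation}
We show that $K'=\{u\geq\rho\}$ works. Suppose on the contrary that $u\circ\phi_y<\rho$ on an arc $I\subset\{|\xi|=r\}$, for some $y\in K$.

On the closed strip $S=\{0\leq\im w\leq\pi\}$, consider
\[\sigma(w)=\lambda r\,\frac{e^w-e^{ib}}{e^w-e^{-ib}},\qquad\text{with }|\lambda|=1.\]
This map is uniformly continuous, sends the interior of $S$ conformally onto $r\D$, and vanishes at $ib$. As $w$ runs through $\RR$, the argument of the quotient increases from $2(b-\pi)=-1/3$ to~$0$. So we can choose $\lambda$ such that $\sigma(\RR)\subset I$. Put
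\[\psi=\phi_y\circ\sigma,\qquad m(s)=\sup_{\im w=s}u(\psi(w)),\quad0\leq s\leq\pi.\]
Since $u\circ\psi$ is uniformly continuous, $m$ is continuous. Moreover, $m(0)\leq\rho$ and $m(b)=u(y)=1$. Let $s_0\in(0,b]$ be the least number with $m(s_0)=1$.

The connected set $\{0\leq\im w<s_0\}$ is mapped by $\psi$ into $\{u<1\}$, hence into a single ball $W_p$, and so is its closure. Apply Hadamard's three lines theorem on this substrip to the bounded map $\chi_p\circ\psi$, that is, to its scalar products with unit vectors. We get
\[m(s)\leq\rho^{1-s/s_0},\qquad0\leq s\leq s_0.\]
On the other hand, by the Schwarz--Pick lemma and because $\phi_y$ is $1$-Lipschitz, $u\circ\psi$ is $A$-Lipschitz for the Poincar\'e metric $|dw|/\sin(\im w)$ of the interior of~$S$. Therefore,
\[1-\rho^{1-s/s_0}\leq m(s_0)-m(s)\leq A\int_s^{s_0}\frac{ds'}{\sin s'},\qquad0<s<s_0.\]
Divide by $s_0-s$ and let $s$ tend to $s_0$. Since $s/\sin s$ increases on $(0,\pi)$, we obtain
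\[\log\frac1\rho\leq\frac{As_0}{\sin s_0}\leq\frac{Ab}{\sin b},\]
which contradicts~\eqref{eqrho}.
\end{proof}

\end{document}
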